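\documentclass[twoside,12pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rk}{rk}

\title{Quadric sections and Legendrian covers\\ of projective varieties}
\author{Claude}
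\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Buczy\'nski's theorem on hyperplane sections of Legendrian varieties
to sections by quadrics: a general section by hyperplanes and $m$ quadrics is a
fibre of a morphism from a smooth Legendrian variety onto any prescribed
projective manifold of dimension $m$. The construction shows that every
projective manifold of dimension $n$ has a finite cover of degree $2^n$ which is
a smooth Legendrian subvariety of $\P^{2n+1}$. We prove that the degree $2^n$ is
optimal for all $n\ge2$. We also show that every projective variety is stably
birational to a smooth Legendrian variety.
\end{abstract}

\section{Introduction and statement of results}

This article asks how close an arbitrary complex projective variety is to a
smooth Legendrian one.

\begin{defin}
Let $(V,\omega)$ be a symplectic vector space of dimension $2n+2$. We call a
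closed subvariety $X\subset\P(V)$ \emph{Legendrian} if it has dimension $n$ and
$\omega$ restricts to zero on the smooth locus of the affine cone
$\hat X\subset V$.
\end{defin}

Varieties are irreducible, $\P(\cdot)$ is the space of lines, and
$\dim\emptyset=-1$. A \emph{smooth Legendrian $n$-fold} always means a smooth
Legendrian subvariety of $\P^{2n+1}$.

Bryant \cite[thm G]{bryant} proved that every smooth projective curve has a
Legendrian embedding in $\P^3$. In higher dimensions Landsberg and Manivel
\cite{LM} found Chern class obstructions, which exclude for instance abelian
varieties, and they constructed Legendrian blow-ups of Kummer $K3$ surfaces.
Buczy\'nski \cite{hyperplane} then showed that a general hyperplane section of a
Legendrian variety with at most isolated singularities has a Legendrian
embedding. The same follows for a general coisotropic linear section whose
codimension exceeds the dimension of the singular locus. In \cite{thesis} he
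applied this to joins of known examples, obtaining Legendrian manifolds of
general type in all dimensions.

We allow sections by quadrics as well. Doing so brings an arbitrary variety $Y$
into the construction.

\begin{theo}\label{theorem_quadrics}
Let $X\subset\P(V)$ be a Legendrian variety of dimension $n+c$, where $n\ge1$
and $c>\dim\Sing X$. Let $Y$ be any smooth projective variety of dimension
$m\le n$ and let $y\in Y$. Take a general coisotropic subspace $H\subset V$ of
codimension $c$ and general quadrics $Q_1,\dots,Q_m\subset\P(V)$. Then there are
a smooth Legendrian $n$-fold $\widetilde X$ and a surjective morphism
$f\colon\widetilde X\to Y$ such that
\[
 f^{-1}(y)\simeq X\cap\P(H)\cap Q_1\cap\dots\cap Q_m ,
\]
by an isomorphism preserving $\cO(1)$.
\end{theo}

When $Y$ is a point this is the result of \cite{hyperplane} just quoted. For
$m>0$ the construction is already interesting when $X$ is a linear space, and
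there we can say more.

\begin{theo}\label{theorem_covers}
Let $Y$ be a smooth projective variety of dimension $m\ge1$, and let $n\ge m$.
\begin{itemize}
\item[(a)] There are a smooth Legendrian $n$-fold $X$ and a flat surjective
morphism $f\colon X\to Y$, each fibre of which is a complete intersection of $m$
quadrics in a linear subspace $\P^n\subset\P^{2n+1}$. In particular, if $n=m$
then $f$ is finite of degree $2^n$.
\item[(b)] The variety in (a) can be chosen so that $\pi_1(X)\simeq\pi_1(Y)$ if
$n\ge2$, and so that the Picard numbers satisfy $\rho(X)=\rho(Y)+1$ if $n\ge3$.
\item[(c)] If $n\ge4m-1$, then $Y\times\P^{n-m}$ is birational to a smooth
Legendrian $n$-fold.
\end{itemize}
\end{theo}

So Bryant's theorem holds in every dimension up to a finite cover, and also up
to stable birational equivalence. Our last theorem shows that the quadrics are
forced by the geometry.

\begin{theo}\label{theorem_bound}
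Let $X$ be a smooth Legendrian $n$-fold, $n\ge2$. Let $f\colon X\to A$ be a
morphism to an abelian variety, with image of dimension $m\ge1$. Assume that $f$
is surjective or that $m<n$. Then a general fibre $F$ of $X\to f(X)$ has the
following properties.
\begin{itemize}
\item[(i)] $\deg F\ge2^m$, and if equality holds, then $F$ is a complete
intersection of $m$ quadrics in a linear subspace $\P^n\subset\P^{2n+1}$.
\item[(ii)] The line bundle $K_F\otimes\cO_F(n+1-2m)$ is globally generated.
\end{itemize}
\end{theo}

Recall that a smooth projective variety has \emph{maximal Albanese dimension} if
it has a morphism to an abelian variety which is generically finite onto its
image.

\begin{cor}\label{corollary_sharp}
\begin{itemize}
\item[(a)] Let $n\ge2$. The least integer $\delta$ such that every projective
variety of dimension $n$ is dominated by a smooth Legendrian $n$-fold, through a
rational map of degree at most $\delta$, is $\delta=2^n$. No abelian variety of
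dimension $n$ admits a smaller degree.
\item[(b)] If $n\ge2m\ge2$, then every smooth projective $m$-fold $Y$ is the
image of a smooth Legendrian $n$-fold under a morphism with Fano general fibre.
If $m<n<2m$ and $Y$ has maximal Albanese dimension, then no dominant rational
map from a smooth Legendrian $n$-fold to $Y$ has uniruled general fibre.
\end{itemize}
\end{cor}

Special choices of $Y$ give the following.

\begin{ex}\label{examples}
There are smooth Legendrian $n$-folds:
\begin{itemize}
\item[(a)] with the fundamental group of any given smooth projective variety,
for every $n\ge2$;
\item[(b)] of general type and with any given Picard number $\rho\ge2$, for
every $n\ge3$;
\item[(c)] of Kodaira dimension $m$, whose Iitaka fibration is a morphism onto
any given smooth projective $m$-fold, for $n=2m-1\ge3$.
\end{itemize}
\end{ex}

In \cite[thm A.16]{thesis}, examples of general type are constructed for
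$\rho\ge1$ when $3\le n\le27$, and for $\rho\ge n+3$ in higher dimensions. After
(b), only $\rho=1$ with $n>27$ is left. We also leave open the exact constant in
theorem \ref{theorem_covers}(c). If $Y$ has maximal Albanese dimension, then
$Y\times\P^k$ has a smooth Legendrian model for $k\ge3m-1$ and has none for
$1\le k<m$. So the linear growth in $m$ is correct, but we do not decide the
range $m\le k\le3m-2$.

Theorem \ref{theorem_quadrics} is proved in section \ref{section_quadrics},
theorem \ref{theorem_covers} and the examples in section \ref{section_covers},
and theorem \ref{theorem_bound} with its corollary in section
\ref{section_extend}. We use two standard results several times. The first is
Kleiman's theorem \cite{kleiman}: in a homogeneous variety, a general translate
of one subvariety meets another in the expected dimension, or not at all. The
second is the \emph{connectedness theorem} \cite[thm 2.1]{FL}: if $g$ is a
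morphism from a projective variety $Z$ to a projective space, then the preimage
of any linear subspace of codimension less than $\dim g(Z)$ is connected.

\section{Quadric sections}\label{section_quadrics}

\subsection{Construction}\label{section_construction}

We first attach to $Y$ a large Legendrian variety whose singularities have
arbitrarily high codimension. It is the envelope of a family of Legendrian
linear spaces. This is a projective form of the classical method of generating
families (see \cite{weinstein}).

Let $Y$ be smooth and projective of dimension $m\ge1$. Let $(U,\omega)$ be a
symplectic space of dimension $2N+2$ and let $\Lambda\subset U\otimes\cO_Y$ be a
subbundle with Lagrangian fibres. For $v\in T_yY$ and local sections $b,b'$ of
$\Lambda$ put
\[
 q_v(b,b'):=\omega(\partial_vb,b'(y)).
\]
Differentiating $\omega(b,b')=0$ shows that this expression is symmetric. Hence
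it depends only on $b(y)$ and $b'(y)$, and $q_v$ is a symmetric form on
$\Lambda_y$, linear in $v$. We set
\[
 E:=\{(y,[b])\in\P(\Lambda)\mid q_v(b,b)=0\text{ for all }v\in T_yY\}.
\]
This is the zero scheme of a section of $\Omega^1_Y\otimes\cO(2)$, and its fibre
$E_y$ is cut out by $m$ quadrics in $\P(\Lambda_y)$. With
$p\colon\P(\Lambda)\to\P(U)$ the natural map, the \emph{envelope} of $\Lambda$
is $B:=p(E)$.

\begin{defin}
The bundle $\Lambda$ is \emph{$r$-separated} if $\rk q_v\ge r$ for each non-zero
tangent vector $v$, and $\Lambda_y\cap\Lambda_{y'}$ has codimension at least $r$
in $\Lambda_y$ whenever $y\ne y'$.
\end{defin}

Such bundles exist for every $r$. Embed $Y\subset\P(R)$, let $\ell_y\subset R$
be the line of $y$ and let $\ell_y^\circ\subset R^*$ be its annihilator. The
Lagrangian bundle $\ell\oplus\ell^\circ$ in $R\oplus R^*$ is $1$-separated. (Its
envelope is the conormal construction of \cite[\S3]{hyperplane}.) Ranks and
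codimensions add in direct sums, so
\begin{equation}\label{equation_standard}
 (\ell\oplus\ell^\circ)^{\oplus r}\subset(R\oplus R^*)^{\oplus r}\otimes\cO_Y
\end{equation}
is $r$-separated. So is its direct sum with any other Lagrangian bundle.

Let $\Delta\subset\P(\Lambda)$ be the union of those fibres of $p$ which are not
a single reduced point, and let $\Sigma:=p(E\cap\Delta)$. Since $p$ is proper,
$\Delta$ is closed, and $p$ is a closed embedding over the complement of
$p(\Delta)$.

\begin{lem}\label{lemma_envelope}
Suppose $\Lambda$ is $r$-separated with $r>2m$. Then $B$ is an irreducible
Legendrian variety and $\dim\Sigma\le N+2m-r$, unless $\Sigma$ is empty.
Moreover $B\setminus\Sigma\simeq E\setminus\Delta$ is smooth over $Y$, and each
$E_y$ has dimension $N-m$.
\end{lem}

\begin{proof}
The fibre $p^{-1}([b])$ is the subscheme of $Y$ where $b\in\Lambda_y$. Its
tangent space at $y$ is $\{v\mid q_v(b,\cdot)=0\}$. Thus $(y,[b])\in\Delta$
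exactly when $b\in\ker q_v$ for some $v\ne0$, or $b\in\Lambda_{y'}$ for some
$y'\ne y$. For fixed $v$ or $y'$ these are linear conditions of codimension at
least $r$ on $b$. This gives $\dim\Delta\le N+2m-r$ if $\Delta\ne\emptyset$.

The differentials of the $m$ equations of $E_y$ are independent outside
$\bigcup_{v\ne0}\P(\ker q_v)$. Hence $E\setminus\Delta$ is smooth over $Y$. The
excluded set has dimension at most $N+m-1-r\le N-m-2$ if it is not empty, and
$N-m\ge1$ because $N+1\ge r$. So $E_y$ is a complete intersection of positive
dimension, smooth in codimension one. It is therefore normal and connected,
hence irreducible. It follows that $E$ and $B$ are irreducible of dimension $N$.

Along a curve $(y(s),b(s))$ in the cone over $E$ we have
$\omega(\dot b,b)=q_{\dot y}(b,b)=0$. So the one-form $\omega(b,db)$ vanishes on
the smooth locus of $\hat B$, and so does its differential $2\omega$.
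\end{proof}

We also need to know that the forms $q_v$ restrict to general quadrics on small
subspaces.

\begin{lem}\label{lemma_restriction}
Suppose $\Lambda$ is $r$-separated. Fix $y\in Y$, a basis $v_1,\dots,v_m$ of
$T_yY$, and a vector space $H$ of dimension $e$. Then the map
\[
 \Hom(H,\Lambda_y)\longrightarrow(S^2H^*)^{\oplus m},\qquad
 \varphi\longmapsto(\varphi^*q_{v_1},\dots,\varphi^*q_{v_m})
\]
is a submersion outside a closed subset of codimension greater than $r-me$.
\end{lem}

\begin{proof}
Write $\varphi=(\varphi_1,\dots,\varphi_e)\in\Lambda_y^e$. The derivative at
$\varphi$ sends $\psi$ to the array
$q_{v_i}(\varphi_j,\psi_l)+q_{v_i}(\varphi_l,\psi_j)$. It is surjective when the
$me$ linear forms $q_{v_i}(\varphi_j,\cdot)$ are independent. A relation between
these forms reads $\sum_jq_{w_j}(\varphi_j,\cdot)=0$, with $w_j\in T_yY$ not all
zero. For each $[w]\in\P^{me-1}$ it imposes at least $r$ independent linear
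conditions on $\varphi$.
\end{proof}

\subsection{Proof of smoothness}\label{section_smooth}

We remove the singularities by the symplectic reduction of \cite{hyperplane}.
The case $W=0$ of the next lemma is due to Buczy\'nski. For theorem
\ref{theorem_covers}(c) the linear section has to contain a given subspace $W$,
and this requires a different proof of injectivity.

\begin{lem}\label{lemma_reduction}
Let $B\subset\P(U)$ be any Legendrian variety, of dimension $N=n+k$ with $n\ge1$
and $k\ge0$. Let $\Sigma\subset B$ be a closed subset containing $\Sing B$, with
$\dim\Sigma<k$. Let $W\subset U$ be an isotropic subspace of dimension at most
$n+1$. Assume that the scheme $T:=B\cap\P(W)$ is disjoint from $\Sigma$, and is
either empty or smooth of pure dimension $\tau\le n/2$.

Let $\cI$ be the variety of isotropic subspaces $I\subset W^\perp$ of dimension
$k$ with $I\cap W=0$. Then for general $I\in\cI$ the scheme $B\cap\P(I^\perp)$
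is disjoint from $\Sigma$, smooth and connected, and the projection from $\P(I)$
embeds it in $\P(I^\perp/I)=\P^{2n+1}$ as a Legendrian variety.
\end{lem}

\begin{proof}
We may assume $k>0$. Let $G\subset\Sp(U)$ be the pointwise stabiliser of $W$. It
is an extension of $\Sp(W^\perp/W)$ by a unipotent group, so it is connected. By
Witt's theorem it acts transitively on $\cI$, which is not empty, and on
$\P(W^\perp)\setminus\P(W)$. Its Lie algebra $\fg$ is spanned by the maps
$x\mapsto\omega(b,x)b'+\omega(b',x)b$ with $b,b'\in W^\perp$. Therefore
\begin{equation}\label{equation_orbit}
 \fg\cdot x=W^\perp\qquad\text{for every }x\in U\setminus W.
\end{equation}

\emph{Transversality.} Since $I^\perp+W^\perp=U$, equation
\eqref{equation_orbit} shows that the action map
$G\times(I^\perp\setminus W)\to U$ is a submersion. By generic smoothness, a
general $I^\perp$ is transversal to any given smooth locally closed subvariety
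of $U\setminus W$. In particular it is transversal to the smooth locus of
$\hat B$ outside $W$. Also $\P(I^\perp)$ misses $\Sigma$, as one sees by
stratifying $\Sigma$ and using $\dim\Sigma<k$.

Now let $[x]\in T$ and put $w=\dim W$. The Lagrangian space $T_x\hat B$ meets
$W$ in dimension $\tau+1$. Hence $T_x\hat B\cap W^\perp=(T_x\hat B+W)^\perp$ has
dimension $N+\tau+2-w$. As $[x]$ runs through $T$, these spaces sweep out a
subset of $\P(W^\perp)$ of dimension at most $N+2\tau+1-w$. We have
\[
 (N+2\tau+1-w)+(k-1)\le 2N-w<\dim\P(W^\perp),
\]
so a general $\P(I)$ avoids this subset by Kleiman's theorem. The condition
$I\cap T_x\hat B=0$ is equivalent to $I^\perp+T_x\hat B=U$.

We conclude that both of these conditions hold at every non-zero
$x\in\hat B\cap I^\perp$. So $B\cap\P(I^\perp)$ is smooth of dimension $n$ and,
as $x\in T_x\hat B$, it misses $\P(I)$. The projection is an immersion on it,
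with isotropic affine tangent spaces. The connectedness theorem shows that it is
connected.

\emph{Injectivity.} Suppose that for general $I$ there are smooth points
$x_1,x_2$ of $\hat B$ lying in $I^\perp$ with $0\ne u:=x_1-x_2\in I$. Choose a
smooth variety of such triples $(I,x_1,x_2)$ which maps submersively to $\cI$.
On it we have $\omega(x_1,x_2)=\omega(u,x_2)=0$, and $\omega(x_i,dx_i)=0$
because $B$ is Legendrian. Hence
\[
 \omega(x_1+x_2,du)=\omega(x_2,dx_1)-\omega(x_1,dx_2)
 =-d\bigl(\omega(x_1,x_2)\bigr)=0 .
\]
Lift the tangent vector to $\cI$ defined by $\xi\in\fg$. Along the lift
$du\equiv\xi u$ modulo $I$. As $x_1+x_2\in I^\perp$, we get
$\omega(x_1+x_2,\xi u)=0$ for all $\xi$. Since $u\notin W$, equation
\eqref{equation_orbit} gives $x_1+x_2\in W$. So $x_1\in W^\perp$, and its class
in $W^\perp/W$ is the non-zero class of $u/2$.

Let $\dim W^\perp/W=2s$. The image of $\hat B_{\rm sm}\cap W^\perp$ in
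$W^\perp/W$ is an isotropic cone, and so is the image of $I$. Their
projectivisations have dimension at most $s-1$ in $\P^{2s-1}$, and we have just
shown that they meet for general $I$. This contradicts Kleiman's theorem for
$\Sp(W^\perp/W)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem_quadrics}]
For $m=0$ apply lemma \ref{lemma_reduction} to $X$ with $W=0$. Let $m\ge1$, put
$e=\dim V-c$, and take an $r$-separated bundle $\Lambda$ with $r>2m+n$ and
$r\ge me$. We keep the notation of subsection \ref{section_construction}.

As in \cite{thesis} we form a join: let $J\subset\P(V\oplus U)$ be the
Legendrian variety with cone $\hat X\times\hat B$. Its dimension is $n+k$, where
$k=c+N+1$. Let $\Sigma_J\subset J$ be the subset with cone
\[
 (\widehat{\Sing X}\times\hat B)\cup(\hat X\times\hat\Sigma),
\]
where the cone over the empty set is $\{0\}$. Since $\dim\widehat{\Sing X}\le c$
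and $\dim\hat\Sigma\le N-n$, we have $\dim\Sigma_J<k$. By lemma
\ref{lemma_reduction} with $W=0$, for a general isotropic $I\subset V\oplus U$
of dimension $k$ the section $\widetilde X:=J\cap\P(I^\perp)$ misses $\Sigma_J$
and embeds as a smooth Legendrian $n$-fold. Define $f$ as the composition
\[
 \widetilde X\longrightarrow B\setminus\Sigma\simeq E\setminus\Delta
 \longrightarrow Y .
\]
Its fibre over any $y'\in Y$ is the intersection of $\P(I^\perp)$ with the
projectivisation of $\hat X\times\hat E_{y'}$. The latter has dimension
$k+n-m\ge k$, so $f$ is surjective.

Consider the given point $y$. For general $I$, Kleiman's theorem shows that
$\Lambda_y\cap I^\perp=0$ and that $(V\oplus\Lambda_y)\cap I^\perp$ has
dimension $e$. This space is then the graph of a linear map
$\varphi\colon H\to\Lambda_y$, where $H\subset V$ has codimension $c$. The
orthogonal of $H$ is the image of $(V\oplus\Lambda_y)\cap I$ in $V$, so $H$ is
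coisotropic. Projecting the graph to $H$ gives
\[
 f^{-1}(y)\simeq X\cap\P(H)\cap\{\varphi^*q_{v_1}=\dots=\varphi^*q_{v_m}=0\}.
\]

It remains to check that $H$ and the quadrics are general. For
$\gamma\in\Sp(V)$ and $\psi\in\Hom(V,\Lambda_y)$, the automorphism
$(x,b)\mapsto(\gamma x,b+\psi x)$ of $V\oplus\Lambda_y$ preserves the restricted
symplectic form. By Witt's theorem it extends to an element of $\Sp(V\oplus U)$.
These automorphisms act transitively on the pairs $(H,\varphi)$, so the rational
map $I\mapsto(H,\varphi)$ is dominant. For each $H$ the map
$\varphi\mapsto(\varphi^*q_{v_i})_i$ is dominant by lemma
\ref{lemma_restriction}.
\end{proof}

\section{Legendrian covers}\label{section_covers}

To control every fibre we need the following count. Estimates of this kind, and
the method of sorting curves by their span, are found in Tseng's work
\cite{tseng}. We include the short argument for our case.

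\begin{lem}\label{lemma_excess}
Let $1\le m\le n$. In the space of $m$-tuples of quadratic forms on $\C^{n+1}$,
the tuples whose zero set in $\P^n$ has dimension greater than $n-m$ form a
subset of codimension at least $m+2$.
\end{lem}

\begin{proof}
Restricting to a fixed $\P^m$, we may assume $n=m$. Then the zero set of such a
tuple $(Q_1,\dots,Q_m)$ contains an irreducible curve $\Gamma$. First fix its
span $\P^s$, where $1\le s\le m$. Put $Z_0=\P^s$, and let $Z_i$ be a component
of $Z_{i-1}\cap\{Q_i=0\}$ containing $\Gamma$. The dimension drops at most $s-1$
times, so $Q_i$ vanishes on $Z_{i-1}$ for at least $m-s+1$ indices $i$.

Given $Q_1,\dots,Q_{i-1}$, there are finitely many possibilities for $Z_{i-1}$.
Each imposes at least $2s+1$ conditions on quadrics. Indeed, at a smooth point
of $\Gamma$ linear forms have $s+1$ different orders of vanishing, so their
products have at least $2s+1$. Letting $\P^s$ vary, we obtain codimension at
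least
\[
 (m-s+1)(2s+1)-(s+1)(m-s)=s(m-s)+2s+1\ge m+2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem_covers}]
Choose a very ample line bundle $M$ on $Y$ and embed $Y\subset\P(R)$ by $M^2$,
so that $\ell=M^{-2}$. Fix $r>m(n+2)$. In particular $r>2m+n$.

\smallskip
(a) Let $\Lambda$ be the bundle \eqref{equation_standard}, let $B$ be its
envelope and put $k=N-n$. By lemmas \ref{lemma_envelope} and
\ref{lemma_reduction} with $W=0$, for general $I\in\cI$ the section
$X:=B\cap\P(I^\perp)$ misses $\Sigma$ and embeds as a smooth Legendrian
$n$-fold. It has a morphism $f\colon X\to Y$ with fibres $E_y\cap\P(\Lambda'_y)$,
where $\Lambda'_y:=\Lambda_y\cap I^\perp$.

Fix $y$. The spaces $I$ through a given point of $\P(U)$ have codimension
$N+n+2$ in $\cI$. So those with $I\cap\Lambda_y\ne0$ have codimension at least
$n+2>m$. For all other $I$, the space $\Lambda'_y$ has dimension $n+1$ and
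injects into $I^\perp/I$. The map $I\mapsto\Lambda'_y$ is equivariant under the
stabiliser of $\Lambda_y$ in $\Sp(U)$, which acts transitively on the
Grassmannian $Gr(n+1,\Lambda_y)$. Hence taking preimages under this map
preserves codimension. By lemma \ref{lemma_restriction} with $e=n+1$ and lemma
\ref{lemma_excess}, the subspaces meeting $E_y$ in dimension greater than $n-m$
have codimension greater than $m$ in this Grassmannian.

Since $\dim Y=m$, a general $I$ avoids both bad loci for all $y$ at once. Then
each fibre of $f$ is a complete intersection of $m$ quadrics in
$\P(\Lambda'_y)=\P^n$. An equidimensional morphism between smooth varieties is
flat.

\smallskip
(b) The spaces $\Lambda'_y$ form a vector bundle $\Lambda'$, and $X$ is the zero
scheme in $\P(\Lambda')$ of a section of $\Omega^1_Y\otimes\cO(2)$. We claim
that this bundle is ample and globally generated.

The projectivised kernel of the projection $\Lambda\to\ell^{\oplus r}$ has
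dimension $m+N-r<k$, so a general $\P(I^\perp)$ misses its image in $\P(U)$.
Hence $\cO(-1)\to\ell^{\oplus r}$ vanishes nowhere on $\P(\Lambda')$, and
$\cO(1)\otimes M^{-2}$ is globally generated there. It is also ample relative to
$Y$, so $\cO(1)\otimes M^{-1}$ is ample and globally generated. Since $M$ is
very ample, $\Omega^1_Y\otimes M^2$ is globally generated. The claim follows
from
\[
 \Omega^1_Y\otimes\cO(2)
 =(\Omega^1_Y\otimes M^2)\otimes(\cO(1)\otimes M^{-1})^{2}.
\]

We now use the Lefschetz theorem for vector bundles \cite{sommese,okonek}: if a
section of an ample, globally generated bundle on a smooth projective variety
$P$ has a smooth zero scheme $X$ of the expected dimension $n$, then
$\pi_i(P,X)=0$ for $i\le n$. For $n\ge2$ we get
$\pi_1(X)\simeq\pi_1(\P(\Lambda'))\simeq\pi_1(Y)$. For $n\ge3$ the restriction
$H^2(\P(\Lambda'),\mathbb Z)\to H^2(X,\mathbb Z)$ is an isomorphism of Hodge
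structures, so $\rho(X)=\rho(Y)+1$.

\smallskip
(c) Let $W$ be a vector space of dimension $4m$. A general projection of a Segre
embedding embeds $Y\times\P^{m-1}$, which has dimension $2m-1$, in
$\P(W)=\P^{4m-1}$. This gives a subbundle $S\subset W\otimes\cO_Y$ of rank $m$
such that $\P(S)\to\P(W)$ is an embedding. This time we take
\[
 \Lambda=(S\oplus S^\circ)\oplus(\ell\oplus\ell^\circ)^{\oplus r},\qquad
 U=(W\oplus W^*)\oplus(R\oplus R^*)^{\oplus r}.
\]
As schemes, $p^{-1}(\P(W))=\P(S)$. So the non-empty fibres of $p$ over $\P(W)$
are reduced points, and $\P(S)\cap\Delta=\emptyset$. Since $W$ is isotropic, the
forms $q_v$ vanish on $S_y$, that is, $\P(S)\subset E$. Therefore
$T=B\cap\P(W)$ misses $\Sigma$ and is isomorphic to $\P(S)$ as a scheme.

Since $n\ge4m-1$, lemma \ref{lemma_reduction} applies with this $W$. It gives a
smooth Legendrian $n$-fold $X=B\cap\P(I^\perp)$ containing $T$, with a
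surjective morphism to $Y$. A general fibre is smooth of dimension $n-m$. It is
cut out by $m$ quadrics in $\P(\Lambda_y\cap I^\perp)$, a space of dimension at
least $n$, hence exactly $n$. So over $K=\C(Y)$ the generic fibre is a smooth
complete intersection $F\subset\P^n_K$ of $m$ quadrics, which contains a linear
subspace $\Pi=\P^{m-1}_K$.

Such an $F$ is rational over $K$ by a classical argument. The blow-up of
$\P^n_K$ along $\Pi$ is a $\P^m$-bundle over $\P^{n-m}_K$. Subtracting the
exceptional divisor from the pull-backs of the quadrics, we get $m$ divisors of
degree one on the fibres. They intersect the exceptional divisor in
$\P(N_{\Pi/F})$, of dimension $n-m-1$. So their intersection is proper, and as a
cycle it is the strict transform of $F$. This transform therefore has degree one
over $\P^{n-m}_K$. Hence $X$ is birational to $Y\times\P^{n-m}$.
\end{proof}

\begin{proof}[Proof of example \ref{examples}]
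For (a), multiply the given variety by $\P^2$ and cut it down to a surface $Y$
by general very ample divisors. The fundamental group does not change, and we
apply theorem \ref{theorem_covers}(b) with $m=2$.

For (b), let $Y$ be a smooth $n$-dimensional complete intersection of
sufficiently ample divisors in $(\P^{n+1})^{\rho-1}$. It is of general type and
has Picard number $\rho-1$. Its finite cover from theorem \ref{theorem_covers}
is of general type and has Picard number $\rho$.

For (c), note that in the proof of theorem \ref{theorem_covers}(a),(b) the
bundle $\Lambda/\Lambda'\simeq I^*\otimes\cO_Y$ is trivial. So
$\det\Lambda'=\det\Lambda=M^{-4r}$, and adjunction in $\P(\Lambda')$ gives
\[
 K_X=f^*(K_Y^2\otimes M^{4r})\otimes\cO_X(2m-n-1).
\]
For $n=2m-1\ge3$ and large $r$ this is the pull-back of an ample line bundle,
and $f$ has connected fibres.
\end{proof}

\section{Extending Legendrian varieties along one-forms}\label{section_extend}

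To prove theorem \ref{theorem_bound} we reverse the construction. In an envelope
over an abelian variety the equations $q_{v_i}(b,b)=0$ can be deformed to
$q_{v_i}(b,b)=\theta_i$, with constants $\theta_i$. We show that every smooth
Legendrian variety of dimension at least two with a map to an abelian variety
has a deformation of this kind. The parameters $\theta_i$ then play the role of
the quadrics.

Throughout, $X\subset\P(V)$ is a smooth Legendrian $n$-fold with $n\ge2$, and
$f\colon X\to A$ is a morphism to an abelian variety of dimension $q$. We put
$L=\cO_X(1)$, $Y=f(X)$ and $m=\dim Y\ge1$. Choose linear coordinates
$z_1,\dots,z_q$ on the universal cover of $A$ so that $dz_1,\dots,dz_m$ are
independent on $Y$ at a general point.

\subsection{Deformation of the cone}

Let $C=\hat X\setminus\{0\}$. Weights refer to the scaling action of $\C^*$, so
functions of weight $j$ on $C$ are sections of $L^j$. Let $\alpha_i$ be the
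pull-back of $dz_i$ to $C$. It is a closed one-form of weight $0$. The form
$\omega$ identifies the normal bundle of $C$ with $\Omega^1_C$, and Lagrangian
deformations are governed by closed one-forms (see \cite{weinstein}, and
\cite{SvS} for singular Lagrangian varieties).

Give the variables $\theta_1,\dots,\theta_q$ weight $2$. By a \emph{formal
family} we mean a compatible system of flat analytic deformations of $C$ inside
$V\setminus\{0\}$ over the rings $\C[\theta]/(\theta)^j$. Its total space is a
formal submanifold of $V\times\C^q$ of dimension $n+1+q$.

\begin{prop}\label{proposition_formal}
There is a $\C^*$-invariant formal family $\fC$ of Lagrangian submanifolds whose
first order term is $\sum\theta_i\alpha_i$. The map $C\to X\to A$ extends to a
$\C^*$-invariant map $a\colon\fC\to A$.
\end{prop}

\begin{proof}
Over a small open subset of $X$, and in suitable linear Darboux coordinates, $C$
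is the graph of a closed one-form of weight $2$. Subtracting this form, we get
coordinates $u_0,\dots,u_n,w_0,\dots,w_n$ of weight $1$ on an open cone in $V$,
with $\omega=\sum dw_l\wedge du_l$ and $C=\{w=0\}$. In such a chart the
invariant Lagrangian families are exactly the graphs
\begin{equation}\label{equation_graph}
 \sum w_l\,du_l=\beta_1+\beta_2+\cdots,
\end{equation}
where $\beta_j$ is a homogeneous polynomial of degree $j$ in $\theta$ whose
coefficients are closed one-forms on $C$ of weight $2-2j$.

The choice $\beta_1=\sum\theta_i\alpha_i$ defines a global family modulo
$(\theta)^2$. Suppose it has been extended modulo $(\theta)^j$ for some $j\ge2$.
By \eqref{equation_graph} it extends modulo $(\theta)^{j+1}$ locally on $X$. Two
such extensions differ by a polynomial of degree $j$ in $\theta$ with
coefficients in the normal bundle $\Omega^1_C$. The differences which occur are
those whose coefficients are closed and of weight $2-2j$. As $2-2j\ne0$, Euler's
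formula shows that such a form is the differential of a unique function of
weight $2-2j$. So the local extensions form a torsor on $X$ under a direct sum
of copies of $L^{2-2j}$. Since $n\ge2$, Kodaira vanishing gives
$H^1(X,L^{2-2j})=0$, and a global extension exists. Induction produces $\fC$.

In a chart, lift $f$ to functions $f_1,\dots,f_q$ with $df_i=\alpha_i$. Write
the right side of \eqref{equation_graph} as $d_u\Phi$, where
\[
 \Phi(u,\theta)=\sum\theta_if_i(u)+(\text{terms of degree at least $2$ in }\theta)
\]
has total weight $2$. The functions $a_i:=\partial\Phi/\partial\theta_i$ have
weight $0$ and extend the $f_i$. On $\fC$ we have
$d\Phi=\sum w_l\,du_l+\sum a_i\,d\theta_i$, hence
$\omega=\sum d\theta_i\wedge da_i$. Contracting with the vector field of the
$\C^*$-action gives
\begin{equation}\label{equation_contact}
 \omega(x,dx)=2\sum\theta_i\,da_i ,
\end{equation}
where $x\colon\fC\to V$ is the projection.

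We check that these local maps glue. Let $b_i$ be the difference of the
functions $a_i$ from two charts, with the lifts chosen so that $b_i=0$ for
$\theta=0$. By \eqref{equation_contact} we have $\sum\theta_i\,db_i=0$. So
$\Psi=\sum\theta_ib_i$ satisfies $d\Psi=\sum b_i\,d\theta_i$, and $\Psi$ depends
only on $\theta$. It has weight $2$, so it is linear. Thus
$b_i=\partial\Psi/\partial\theta_i$ is constant, hence zero.
\end{proof}

\subsection{The extended variety}

Substitute $\theta_i=t_i^2$, where $t_i$ has weight $1$, and divide by $\C^*$.
Together with the map $a$, this turns $\fC$ into a formal submanifold
\[
 \fX\subset P\times A,\qquad P:=\P(V\oplus\C^q),
\]
of dimension $n+q$, which embeds in $P$. Inside $\fX$ the variety $X$ is the
transversal zero locus of $t_1,\dots,t_q$. The infinitesimal neighbourhoods of
$X$ in $\fX$ are compact analytic subspaces of $P\times A$, so they are
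algebraic by GAGA. We may therefore regard $\fX$ as a smooth connected formal
scheme.

The next proof follows Hartshorne's method for formal neighbourhoods with ample
normal bundle \cite[\S6]{hartshorne}.

\begin{lem}\label{lemma_algebraic}
Let $\cX$ be the normalisation of the Zariski closure of $\fX$ in $P\times A$,
with projections $g\colon\cX\to P$ and $a\colon\cX\to A$. Then $\cX$ is a
variety of dimension $n+q$, and $g$ is generically finite onto its image. The
zero scheme of $t_1,\dots,t_q$ on $\cX$ is $X$, and the completion of $\cX$
along $X$ is $\fX$.
\end{lem}

\begin{proof}
The $(t)$-adic filtration of $\cO_{\fX}$ has graded pieces
$S^j(\C^q)\otimes L^{-j}$. Hence the rings of functions on non-empty affine open
subsets of $\fX$ are domains, and a section of a line bundle which vanishes on
one such subset vanishes everywhere.

Let $\cX'$ be the closure and let $M$ be very ample on $A$. The degree $l$ part
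of the homogeneous coordinate ring of $\cX'$, with respect to
$\cO(1)\boxtimes M$, injects into $H^0(\fX,\cO(l)\otimes a^*M^l)$. So $\cX'$ is
integral, and its Hilbert function is bounded by
\[
 \sum_{j\ge0}\binom{j+q-1}{q-1}\,h^0(X,L^{l-j}\otimes f^*M^l).
\]
The terms vanish once $j$ exceeds a fixed multiple of $l$, because the line
bundle then has negative degree. Each $h^0$ is at most
$h^0(X,L^l\otimes f^*M^l)=O(l^n)$. The sum is therefore $O(l^{n+q})$, and
$\dim\cX'\le n+q$.

If a non-empty affine open subset $\Spf D$ of $\fX$ maps into an affine open
subset $\Spec D'$ of $\cX'$, then $D'\to D$ is injective. The domain $D$ is
regular, hence integrally closed, so this map extends uniquely to the
normalisation of $D'$. Thus $\fX\to\cX'$ lifts to $\cX$. At a closed point
$x\in X$ the map $\hat\cO_{\cX,x}\to\hat\cO_{\fX,x}$ is surjective, since $\fX$
is embedded in $P\times A$. Its source is a domain, because $\cX$ is normal, and
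has dimension at most $n+q$. Its target has dimension $n+q$. So the map is an
isomorphism.

It follows that $\cX$ is smooth of dimension $n+q$ along $X$, with completion
$\fX$, that $g$ is an immersion along $X$, and that $X$ is a connected component
of the scheme $g^{-1}(\{t=0\})$. As $\dim g(\cX)=n+q>q$, the connectedness
theorem shows that there is no other component.
\end{proof}

\subsection{Proof of the bounds}

\begin{proof}[Proof of theorem \ref{theorem_bound}]
First we show that $a(\cX)=Y$. This is clear if $Y=A$, so let $m<n$. If
$a(\cX)\ne Y$, choose a point $\xi\in\cX$ at which $g$ is quasi-finite and with
$a(\xi)\notin Y$. The intersection of $m+1$ general very ample divisors of $A$
through $a(\xi)$ misses $Y$. A component of its preimage through $\xi$ has
dimension at least $n+q-m-1\ge q$, and so does the image of this component in
$P$. Hence the component meets $\{t=0\}=X$, a contradiction. Consequently $a$
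factors through $Y$ on $\cX$, on $\fX$ and on $\fC$.

Take $y\in Y$ general, so that $Y$ is smooth at $y$ with local coordinates
$z_1,\dots,z_m$, and $X\to Y$ is smooth along $F=f^{-1}(y)$. Let $C_F\subset C$
be the punctured cone over $F$. The forms $\alpha_1,\dots,\alpha_m$ are
independent at every point of $C_F$. Therefore
\[
 \fC_y:=\{a=y,\ \theta_{m+1}=\dots=\theta_q=0\}\subset\fC
\]
is a $\C^*$-invariant formal manifold of dimension $n+1$, in which $C_F$ is the
transversal zero locus of $\theta_1,\dots,\theta_m$. Moreover
\begin{equation}\label{equation_immersion}
 \text{the projection $\fC_y\to V$ is an immersion along $C_F$.}
\end{equation}
Indeed, in a chart \eqref{equation_graph} a tangent vector
$(\dot u,\dot\theta)$ in the kernel has $\dot u=0$ and
$\sum_{i\le m}\dot\theta_i\alpha_i=0$, so it is zero.

\smallskip
We prove (ii) first. For linear forms $x_0,\dots,x_n$ on $V$, write locally on
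$\fC_y$
\[
 dx_0\wedge\dots\wedge dx_n=d\theta_1\wedge\dots\wedge d\theta_m\wedge\eta .
\]
The restriction of $\eta$ to $C_F$ is a well defined form of top degree and of
weight $n+1-2m$. In other words, it is a section of $K_F\otimes L^{n+1-2m}$. By
\eqref{equation_immersion} these sections have no common zero.

\smallskip
For (i), let $Z$ be the union of those irreducible components of
\[
 \{a=y,\ t_{m+1}=\dots=t_q=0\}\subset\cX
\]
which meet $F$. By lemma \ref{lemma_algebraic}, $Z$ is smooth of dimension $n$
along $F$, and $F$ is the whole zero scheme of $t_1,\dots,t_m$ on $Z$. Hence
\[
 \deg F=(g^*\cO(1))^n\cdot Z .
\]
Let $Z_1$ be a component of $Z$ and $\bar Z=g(Z_1)\subset P$. As $g$ is an
immersion along $F$, we have $\dim\bar Z=n$. Also $\deg\bar Z\le\deg F$.

The group $\mu=\{\pm1\}^m$ of sign changes of $t_1,\dots,t_m$ preserves $\fX$,
so it acts on $\cX$. It leaves $a$ invariant and fixes $F$ pointwise. Only one
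component of $Z$ passes through each point of $F$, so $\mu$ preserves $Z_1$ and
$\bar Z$. None of $t_1,\dots,t_m$ vanishes identically on $\bar Z$, and neither
does the $V$-coordinate. So $\mu$ acts freely on a dense open subset of
$\bar Z$.

Let $X'\subset\P(V)$ be the closure of the image of $\bar Z$ under the linear
projection $P\dashrightarrow\P(V)$. By \eqref{equation_immersion}, some $n+1$
linear forms on $V$ are local coordinates on $\fC_y$ at a point over
$F\cap Z_1$. They stay algebraically independent after the substitution
$\theta_i=t_i^2$, which gives a formal branch of the cone over $\bar Z$. Thus
$\dim X'=n$. The map $\bar Z\dashrightarrow X'$ is $\mu$-invariant, so its
degree is at least $2^m$, and we obtain
\[
 \deg F\ \ge\ \deg\bar Z\ \ge\ 2^m\deg X'\ \ge\ 2^m .
\]

Suppose that $\deg F=2^m$. Then $Z=Z_1$, the variety $X'$ is a linear space
$\P^n$, and $\bar Z\dashrightarrow\P^n$ has degree $2^m=\deg\bar Z$. Let
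$x_0,\dots,x_n$ be coordinates on this $\P^n$, so that $\bar Z$ lies in the
space $\P^{n+m}$ with coordinates $x_0,\dots,x_n,t_1,\dots,t_m$. A linear
section of $\bar Z$ has at most $\deg\bar Z$ irreducible components
\cite[ex.~12.3.1]{fulton}. A general $\P^m$ containing the centre $\{x=0\}$
already meets $\bar Z$ in $2^m$ isolated points outside the centre. So the
centre misses $\bar Z$, and the coordinate ring of $\bar Z$ is finite over
$\C[x_0,\dots,x_n]$.

The extension of fraction fields is Galois with group $\mu$. Hence $t_i^2$ lies
in $\C(x_0,\dots,x_n)$, and being integral it is a quadratic form $Q_i(x)$. The
complete intersection $\{t_i^2=Q_i(x)\}$ has dimension $n$ and degree $2^m$, so
it equals $\bar Z$. Therefore $F=\{Q_1=\dots=Q_m=0\}\subset\P^n$ as sets. Both
sides have degree $2^m$, so they are equal as schemes.
\end{proof}

\begin{proof}[Proof of corollary \ref{corollary_sharp}]
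We use the fact that a rational map from a smooth variety to an abelian variety
is a morphism.

For (a), theorem \ref{theorem_covers}(a) applied to a resolution of
singularities gives $\delta\le2^n$. Theorem \ref{theorem_bound}(i) with $m=n$
gives the opposite bound for every abelian variety.

For (b), a smooth complete intersection of $m$ quadrics in $\P^n$ is Fano when
$n\ge2m$, so the first assertion follows from theorem \ref{theorem_covers}(a).
For the second, compose $X\dashrightarrow Y$ with the Albanese map of $Y$. The
components of a general fibre of $X\dashrightarrow Y$ are birational to
components of a general fibre $F$ of the composition. If $m<n<2m$, then $K_F$ is
globally generated by theorem \ref{theorem_bound}(ii), so no component of $F$ is
uniruled.
\end{proof}

\end{document}
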